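\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\op#1{\operatorname{#1}}
\def\Ad{\op{Ad}}
\def\ord{\op{ord}}
\def\ac{\op{ac}}
\def\Fr{\op{Fr}}
\def\Gal{\op{Gal}}
\def\Spec{\op{Spec}}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\tx{\mathfrak t}
\def\cx{\mathfrak c}
\def\dx{\mathfrak d}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\11{\mathbf 1}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{subsection}

\title{A Short Proof of the Transfer Principle for the Fundamental Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof that the fundamental lemma for Lie
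algebras, ordinary or weighted, passes between any two local fields with
the same residue field, once the residual characteristic is large. In
particular it passes from positive characteristic to characteristic zero.
The result is due to Waldspurger \cite{W1}, \cite{W2} and, by another
method, to Cluckers, Hales and Loeser \cite{CHL}, whose formulation we
follow. Only the proof is new. The statements are Theorems \ref{main} and
\ref{mt}; the Jacquet-Ye identity is treated in Theorem \ref{jy}. Here
``transfer'' means change of field, except in the name of the transfer
factor.

Every local field with residue field $k$ is a quotient of the ring
$R=W(k)((u))$. A unit of $R$ has the same valuation in all these quotients,
and a finite \'etale $R$-scheme has the same points in all of them. It
follows easily that the integrand of a weighted orbital integral takes the
same value at all specializations of an $R$-point, provided one fixed
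function is a unit at that point. The problem is to show that there are
enough such points to compute the integral. In one variable this is
Lemma~\ref{digits}. We expand the variable in digits, choosing the
representatives of $k$ at each step so as to follow the roots of a given
polynomial. Fubini's theorem then handles several variables.

No logic, motivic integration, resolution of singularities or theory of
buildings is used. Apart from routine algebraic geometry and measure
theory, the reader needs Abhyankar's lemma for discrete valuation rings,
the Tate-Nakayama isomorphism, and the standard facts about reductive groups
that enter the statement of the fundamental lemma. Sections \ref{sec:R} and
\ref{sec:int} prove a general transfer principle. The remaining sections
recall the ingredients of the fundamental lemma and check that the
principle applies to them.

Waldspurger's proof is a detailed analysis of orbital integrals by means of
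filtrations of the Lie algebra. The proof in \cite{CHL}, which was preceded
by \cite{CH}, rests on the theory of motivic integration developed in
\cite{CL1}, \cite{CL2}. We keep its general plan, and its device of
treating the unramified splitting field as a parameter. Removing one
variable at a time by studying the roots of a polynomial is the method of
Cohen \cite{Co}, and of the cell decomposition of Denef and Pas \cite{Pas};
Lemma~\ref{digits} takes the place of that theorem. Denef \cite{Den} removed
logic from the proof of the Ax-Kochen-Er\v sov theorem in a different way,
using weak toroidalization. Rings such as $R$, and their tame coverings,
are used by Pappas and Zhu \cite{PZ} to interpolate between the two
characteristics. Lemma~\ref{TN} is a tame instance of the comparison of
close fields, which goes back to Krasner and Deligne \cite{Del}. Bartling
and Ito \cite{BI} use a ring interpolating close fields to pass from
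characteristic zero to positive characteristic; their argument lets the
ramification tend to infinity. For the fundamental lemma itself in positive
characteristic, see \cite{Ngo} and, in the weighted case, \cite{ChL},
\cite{HD}.

\section{Laurent series over the Witt vectors}\label{sec:R}

\subsection{Specialization}
Let $k$ be a finite field of characteristic $p$ with $q$ elements. Let $W$
be its ring of Witt vectors, $W_j$ the unramified extension of $W$ of
degree $j$, and $\Fr$ the Frobenius automorphism of $W_j/W$. Put
\[
R=W((u))=W[[u]][1/u].
\]
A Laurent series over $W_j$ is invertible if and only if its lowest nonzero
coefficient is a unit.

A \emph{local field over $k$} is a nonarchimedean local field $F$, of any
characteristic, with an identification of its residue field with $k$ and a
choice of uniformizer $\pi$. We write $\cO$ for its ring of integers,
$\ord$ for the valuation, $|x|=q^{-\ord x}$, and $\ac x$ for the residue
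class of $x\pi^{-\ord x}$, with $\ac 0=0$. Haar measure on $F$ gives $\cO$
volume $1$. The canonical map $W\to\cO$ extends to a homomorphism
\[
R\to F,\qquad x\mapsto x_F,\qquad u_F=\pi.
\]
If $x$ is a \emph{unit} of $R$ with lowest term $cu^i$, then for every $F$
\begin{equation}\label{unit}
\ord x_F=i,\qquad \ac x_F=c \bmod p.
\end{equation}
Nothing of the kind holds for other elements: $p-u$ vanishes in $\bQ_p$,
with $\pi=p$, but not in $\bF_p((\pi))$.

\subsection{Field extensions}\label{ext}
Let $n$ be an integer with $1\le n<p$. Set $j=n\,|(\bZ/n)^\times|$, so that
$j$ is prime to $p$ and $W_j$ contains a primitive $n$-th root of unity
$\zeta$. The ring
\[
S=W_j((v)),\qquad v^n=u,
\]
is a Galois \'etale extension of $R$. Its group $\Gamma$ has order $nj$ and
is generated by $\Fr$, acting on coefficients, and by $v\mapsto\zeta v$.
For each local field $F$ over $k$, the algebra $E=S\otimes_RF$ is obtained
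by adjoining $\pi^{1/n}$ to the unramified extension of degree $j$. It is
therefore a field, and $\Gal(E/F)=\Gamma$.

\begin{lemma}\label{cover}
Let $Z$ be a finite \'etale $R$-scheme of degree $d$, and suppose that
$n=d!<p$. Then $Z_S$ is a disjoint union of copies of $\Spec S$, and
$Z(R)\to Z(F)$ is bijective for every local field $F$ over $k$.
\end{lemma}

\begin{proof}
This is a case of \cite[XIII, \S5]{SGA1}; we recall the argument. Let $C$
be the normalization of $W[[v]]$ in $Z\times_RW((v))$. It is a finite
reflexive module over a regular local ring of dimension two, hence is free.
Its discriminant is invertible in $W((v))$. The discrete valuation ring
$W[[u]]_{(u)}$ has residual characteristic zero, and the ramification
indices of $Z$ above it divide $n$. By Abhyankar's lemma, adjoining
$u^{1/n}$ removes this ramification, so the discriminant of $C$ is also
prime to $v$. Thus $C$ is \'etale over the complete local ring $W[[v]]$,
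and is a product of rings $W_i[[v]]$ with $i\le d$. Each such $i$ divides
$j$, which gives the first assertion. Hence $Z(S)=Z(E)$, and we take
$\Gamma$-invariants.
\end{proof}

\subsection{Digits}
The next lemma is the heart of the proof.

\begin{lemma}\label{digits}
Let $f$ be a polynomial in one variable over $R$, of degree $d\ge1$ with
$d!<p$, whose leading coefficient and discriminant are units. Let $F,F'$ be
local fields over $k$, and let $\varphi:F\to[0,\infty]$ and
$\varphi':F'\to[0,\infty]$ be Borel functions. Suppose that
\[
\varphi(z_F)=\varphi'(z_{F'})\quad\text{whenever $z\in R$ and
$f(z)\in R^\times$.}
\]
Then $\int_F\varphi=\int_{F'}\varphi'$.
\end{lemma}

\begin{proof}
Take $n=d!$. By Lemma~\ref{cover}, $f$ has $d$ roots in $S$. We write them
as series in powers $u^i$ with $i\in\frac1n\bZ$. Their differences divide
the discriminant, so are units. In other words:
\begin{itemize}
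\item[$(*)$] at the first exponent where two roots differ, their
coefficients are incongruent modulo $p$.
\end{itemize}
Fix an integer $m$ such that no root involves an exponent less than $-m$.

\emph{Choice of digits.} Let $i\ge-m$ be an integer, and let
$b\in W[u,u^{-1}]$ involve only exponents less than $i$. Consider the roots
that agree with $b$ at all exponents less than $i$, and let
$C(b,i)\subset W_j$ be the set of their coefficients of $u^i$. This set is
stable under $\Fr$, and by $(*)$ its elements are pairwise incongruent
modulo $p$. So any element of $C(b,i)$ whose residue lies in $k$ is fixed by
$\Fr$, and lies in $W$. We can therefore choose a system
$\Sigma(b,i)\subset W$ of representatives of $k$ which contains all such
elements. The difference of an element of $\Sigma(b,i)$ and an element of
$C(b,i)$ is then zero or a unit.

To a sequence $\xi=(\xi_i)_{i\ge-m}$ of elements of $k$ attach the series
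$z(\xi)=\sum_{i\ge-m}z_iu^i\in R$, where, recursively, $z_i$ is the
representative of $\xi_i$ in $\Sigma(\sum_{l<i}z_lu^l,\,i)$.

\emph{The measure.} By induction on $i$, the map
$(\xi_{-m},\dots,\xi_{i-1})\mapsto z(\xi)_F \bmod \pi^i$ is a bijection from
$k^{m+i}$ to $\pi^{-m}\cO/\pi^i\cO$. Hence $\xi\mapsto z(\xi)_F$ is a
homeomorphism onto $\pi^{-m}\cO$ which carries $q^m$ times the uniform
probability measure to Haar measure. The same is true for $F'$.

\emph{The values of $f$.} Suppose that $z=z(\xi)$ is not a root. Let $y$ be
a root, $i$ the first exponent at which $y$ and $z$ differ, and $y_i$ the
coefficient of $u^i$ in $y$. If $i$ is an integer, then $z_i-y_i$ is a unit
by the choice of digits. If $i$ is not an integer, apply $v\mapsto\zeta v$
to $y$. Below $i$ the series $y$ has only integral exponents, so we obtain
a root which first differs from $y$ at $i$, by $(\zeta^{ni}-1)y_i\neq0$. By
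$(*)$, $y_i$ is a unit. In both cases $z-y\in S^\times$. Therefore
$f(z)\in S^\times\cap R=R^\times$.

Thus $\varphi(z(\xi)_F)=\varphi'(z(\xi)_{F'})$ for all but at most $d$
sequences $\xi$. So $\varphi$ and $\varphi'$ have the same integral over
the balls $\{\ord\ge-m\}$. Let $m$ tend to infinity.
\end{proof}

\section{Integration of uniform functions}\label{sec:int}

\subsection{Uniform functions}\label{unif}
Fix a finitely generated domain $A$ of characteristic zero, and a class of
homomorphisms $\lambda:A\to W(k)$, for varying $k$, which we call
\emph{admissible}. Given $\lambda$, the ring $R$ and all local fields over
$k$ are $A$-algebras. By a \emph{variety} we mean an integral affine scheme
of finite type and flat over $A$. For a variety $V$ we have maps
$V(R)\to V(F)$, $x\mapsto x_F$.

A \emph{function on $V$} is a family $\varphi=(\varphi_F)$ of functions on
the sets $V(F)$, indexed by the pairs consisting of an admissible $\lambda$
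and a local field $F$ over $k$. We call $\varphi$ \emph{uniform} if there is
a nonzero regular function $\delta$ on $V$ such that, for every admissible
$\lambda$ and all $F,F'$ over $k$,
\[
\varphi_F(x_F)=\varphi_{F'}(x_{F'})\quad\text{whenever $x\in V(R)$ and
$\delta(x)\in R^\times$.}
\]
We then say that $\delta$ \emph{controls} $\varphi$. Any nonzero multiple
of $\delta$ also controls $\varphi$. Multiplying $\delta$ by $N!$ excludes
the primes $p\le N$, so in proving uniformity we may always assume that $p$
exceeds a fixed bound. The following facts are immediate.
\begin{enumerate}
\item If $f$ is a regular function, then $\ord f$ and $\ac f$ are uniform,
by \eqref{unit}.
\item Any function of finitely many uniform functions is uniform. The rule
by which it is formed may depend on $\lambda$ and $k$, but not on $F$.
\item The pullback of a uniform function by a dominant morphism is uniform.
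\end{enumerate}

\subsection{Push-forward}
A \emph{gauge form} for a smooth morphism $V\to B$ is a nowhere vanishing
relative differential form $\omega$ of top degree. It defines a measure
$|\omega|$ on each fiber $V_b(F)$, $b\in B(F)$.

\begin{thm}\label{push}
Let $V\to B$ be a smooth morphism of varieties with a gauge form $\omega$.
Let $\varphi$ be a uniform function on $V$, Borel on each fiber. Assume
that $\varphi$ takes values in $[0,\infty]$, or that it is complex valued
and integrable on each fiber. Then
\[
b\longmapsto\int_{V_b(F)}\varphi_F\,|\omega|
\]
is a uniform function on $B$.
\end{thm}

\begin{proof}
Taking positive and negative parts of the real and imaginary parts, we may
assume $\varphi\ge0$. Let $\delta$ control $\varphi$, and let $e$ be the
relative dimension.

Suppose first that $V=B\times\bA^1$ and $\omega=dy$. We may assume that
$\delta\in\cO(B)[y]$ has positive degree. Taking its squarefree part over
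the function field of $B$ and clearing denominators, we find
$f\in\cO(B)[y]$ with nonzero discriminant, and $c\neq0$ in $\cO(B)$, such
that $\delta$ divides $cf^l$ for some $l$. Let $\delta_B$ be the product of
$c$, the leading coefficient of $f$ and the discriminant of $f$. If $p$ is
large and $b\in B(R)$ satisfies $\delta_B(b)\in R^\times$, then
Lemma~\ref{digits} applies to the polynomial $f(b,\cdot)$ and the functions
$\varphi_F(b_F,\cdot)$ and $\varphi_{F'}(b_{F'},\cdot)$. This settles the
first case. The case $V=B\times\bA^e$, $\omega=dy_1\wedge\dots\wedge dy_e$
follows by induction and the Fubini-Tonelli theorem.

In general, choose regular functions $y_1,\dots,y_e$ forming a
transcendence basis of the function field of $V$ over that of $B$. They
define $\rho:V\to B\times\bA^e$. Since the characteristic is zero, there is
a nonempty open set $Y\subset B\times\bA^e$ such that
$V^\circ=\rho^{-1}(Y)$ is finite \'etale over $Y$ and $\delta$ is
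invertible on $V^\circ$. On $V^\circ$ we have
$\omega=J\,dy_1\wedge\dots\wedge dy_e$ with $J$ invertible. Put
\[
\psi_F(b,y)=\sum_{x\in V^\circ(F),\ \rho(x)=(b,y)}\varphi_F(x)\,|J(x)|.
\]
Above an $R$-point of $Y$, Lemma~\ref{cover} identifies the terms of this
sum with the $R$-points of the fiber of $\rho$, and each term is
independent of $F$. So $\psi$ is uniform on $B\times\bA^e$. By change of
variables,
\[
\int_{V^\circ_b(F)}\varphi_F\,|\omega|=\int_{F^e}\psi_F(b,y)\,dy,
\]
and the right side is uniform by the previous case. Finally, the generic
fiber of $V\setminus V^\circ$ over $B$ has dimension less than $e$. The
same then holds for all fibers over a nonempty open subset of $B$. For $b$
in that subset, $V_b(F)\setminus V_b^\circ(F)$ has measure zero.
\end{proof}

\subsection{The transfer principle}

\begin{cor}\label{transfer}
Let $B$ be a variety, smooth over $A$ and having a gauge form $\omega$. Let
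$\varphi$ be a complex valued uniform function on $B$ such that every
$\varphi_F$ is continuous. There is a nonzero $h_1\in A$ with the following
property. If $\lambda$ is admissible and $\lambda(h_1)\in W^\times$, then
for all local fields $F,F'$ over $k$,
\[
\varphi_F=0\quad\text{if and only if}\quad\varphi_{F'}=0.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{push}, $\int_{B(F)}|\varphi_F|\,|\omega|\in[0,\infty]$ is a
uniform function on $\Spec A$. Let $h_1$ control it. By continuity, the
integral is zero exactly when $\varphi_F=0$.
\end{proof}

\section{Unramified Reductive Groups}\label{sec:group}

\subsection{The base ring}\label{base}
Fix $r\ge1$. Let $\tau$ permute the variables $z_i$, $i\in\bZ/r$, by
$z_i\mapsto z_{i+1}$. Let $h$ be a nonzero $\tau$-invariant polynomial with
integer coefficients, divisible by all $z_i-z_l$ with $i\ne l$. From now on
\[
\tilde A=\bZ[z_1,\dots,z_r][1/h],\qquad A=\tilde A^\tau .
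\]
Then $\tilde A/A$ is Galois \'etale with group $\bZ/r$. We declare
$\lambda:A\to W$ admissible if it extends to a homomorphism
$\tilde A\to W_r$ carrying $\tau$ to $\Fr$.

\begin{lemma}\label{adm}
Let $h_1\in A$ be nonzero. For every finite field $k$ of sufficiently large
characteristic, there is an admissible $\lambda:A\to W(k)$ such that
$\lambda(h_1)$ is a unit.
\end{lemma}

\begin{proof}
Multiplying $h$ by the numerator of $h_1$, we may assume $h_1=1$. Suppose
that $p>\deg h$ and $h\not\equiv0 \bmod p$. The $r$ conjugates of
$z\in\bF_{q^r}$ are independent linear forms in the coordinates of $z$ over
$k$. Hence $h(z^q,z^{q^2},\dots,z^{q^r})$ is a nonzero polynomial of degree
less than $q$ in these coordinates, and does not vanish for some $z$. Lift
this $z$ to $\tilde z\in W_r$, and send $z_i$ to $\Fr^i\tilde z$.
\end{proof}

We shall replace $h$ by a multiple finitely many times, without comment. In
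this way any given integer becomes invertible, and any given finitely
generated projective $A$-module becomes free.

\subsection{Groups and endoscopic data}\label{data}
Let $D$ be a based root datum with cocharacter lattice $X_*$, and $\theta$
an automorphism of $D$ of finite order. Let $\Omega_G$ be the Weyl group,
and take $r$ to be the order of the group
$\Omega_G\rtimes\langle\theta\rangle$. Twisting the pinned split group of
type $D$ by $\tilde A/A$, with $\tau$ acting through $\theta$, gives a
reductive group scheme $G$ over $A$. For any admissible $\lambda$, the group
$G_F$ is the unramified group attached to $(D,\theta)$, and $K=G(\cO)$ is a
hyperspecial maximal compact subgroup.

Let $M$ be a standard Levi subgroup, given by a $\theta$-stable set of
simple roots, and let $\Omega_M$ be its Weyl group. The parabolic subgroups
of $G_F$ containing $M$ are given by $\theta$-stable sets of roots, so they
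too are defined over $A$. Let $\cP(M)$ be the set of those with Levi factor
$M$. Let $U$ and $U^-$ be the unipotent radicals of two opposite members of
$\cP(M)$.

An unramified endoscopic datum for $M$ is described by an element
$s\in\op{Hom}(X_*,\bC^\times)$ and an element
$\theta_{M'}\in\Omega_M\theta$. The roots of the endoscopic group $M'$ are
the roots $\alpha$ of $M$ with $s(\alpha^\vee)=1$. The automorphism
$\theta_{M'}$ fixes $s$ and preserves a base of this root system. Twisting
by $\theta_{M'}$ defines $M'$ over $A$. Over $\tilde A$ the groups $G$,
$M$, $M'$ share the split torus $T_0$ with cocharacter lattice $X_*$. Let
$\tx$ be its Lie algebra.

Let $\chi_M:\m\to\cx_M$ be the adjoint quotient of the Lie algebra of $M$.
Over $\tilde A$ we have $\cx_M=\tx/\Omega_M$, an affine space. Let
$\epsilon:\cx_M\to\m$ be the Kostant section attached to the pinning. There
are natural maps $\cx_{M'}\to\cx_M\to\cx_G$; we write $a_M$ for the image in
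$\cx_M$ of $a\in\cx_{M'}$. All these objects exist for the split forms over
some $\bZ[1/N]$, commute with base change, and descend to $A$; see
\cite[\S1]{Ngo}. The products of all roots of $G$ and of $M$ define the
discriminants $\dx_G$ and $\dx_M$, which we regard as functions on
$\cx_{M'}$. Put
\[
B=\{a\in\cx_{M'} : \dx_G(a)\ne0\},\qquad
V_M=\{(a,\gamma)\in B\times\m : \chi_M(\gamma)=a_M\}.
\]
The morphism $V_M\to B$ is smooth, and each geometric fiber is a single
$M$-orbit, whose stabilizers are maximal tori. In particular $V_M$ is a
variety. Choose gauge forms over $A$ on $\m$ and $\cx_M$. Their quotient is
a gauge form $\omega_M$ for $V_M\to B$.

\section{Galois Cohomology}

\subsection{}
Let $S$, $\Gamma$, $E$ be as in \S\ref{ext}, and let $X$ be a free abelian
group of finite rank with an action of $\Gamma$. The fundamental class of
$E/F$ is the element of $H^2(\Gamma,E^\times)$ with invariant $1/|\Gamma|$.
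By the theorem of Tate and Nakayama \cite[IX, \S8]{Se}, cup product with
this class is an isomorphism
\begin{equation}\label{eq:TN}
\hat H^{-1}(\Gamma,X)\longrightarrow H^1(\Gamma,X\otimes E^\times).
\end{equation}

\begin{lemma}\label{TN}
Let $t\in H^1(\Gamma,X\otimes S^\times)$. The element of
$\hat H^{-1}(\Gamma,X)$ corresponding under \eqref{eq:TN} to the image of
$t$ is the same for all local fields $F$ over $k$.
\end{lemma}

\begin{proof}
The principal units of $W_j[[v]]$ and of $\cO_E$ form pro-$p$ groups, and
the quotients of $S^\times$ and $E^\times$ by them are both
$v^{\bZ}\times\bF_{q^j}^\times$. As $|\Gamma|$ is prime to $p$, it follows
that
\begin{equation}\label{eq:iso}
H^i(\Gamma,X\otimes S^\times)\longrightarrow H^i(\Gamma,X\otimes E^\times)
\quad\text{is bijective for $i\ge1$.}
\end{equation}
So for each $F$ there is a unique $\beta_F\in H^2(\Gamma,S^\times)$ mapping
to the fundamental class, and the element in question is the unique $\mu$
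with $\mu\cup\beta_F=t$. It remains to show that $\beta_F$ is independent
of $F$.

Put $m=|\Gamma|$ and $S_1=W_{jm}((v))$. The Galois group $\Gamma_1$ of
$S_1/R$ has order prime to $p$, so \eqref{eq:iso} holds for $S_1$ as well.
In particular inflation $H^2(\Gamma,S^\times)\to H^2(\Gamma_1,S_1^\times)$
is injective, because this is true for fields. The cyclic subextension
$W_m((u))/R$ carries the cocycle
\[
(\Fr^a,\Fr^b)\longmapsto u^{\lfloor(a+b)/m\rfloor},\qquad 0\le a,b<m.
\]
In the Brauer group of every $F$ it has invariant $1/m$, by the definition
of the invariant. By \eqref{eq:iso} for $S_1$, it has the same inflation to
$\Gamma_1$ as $\beta_F$. This determines $\beta_F$ without reference
to $F$.
\end{proof}

\section{Weights}

\subsection{}
Let $X(M)$ be the group of $F$-rational characters of $M$; it does not
depend on $F$. For $Q\in\cP(M)$ and $g\in G(F)$, write $g=\nu m\kappa$ with
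$\nu$ in the unipotent radical of $Q$, $m\in M(F)$ and $\kappa\in K$.
Define $H_Q(g)\in\op{Hom}(X(M),\bR)$ by
$\langle H_Q(g),\chi\rangle=-\ord\chi(m)$. Arthur's weight $v_M(g)$ is the
volume of the convex hull of the points $-H_Q(g)$, $Q\in\cP(M)$, for a
measure fixed independently of $F$ \cite{A1}. It is left invariant under
$M(F)$, and equals $1$ if $M=G$.

\begin{lemma}\label{weight}
For every variety $V$ and morphism $g:V\to G$, the function $v_M(g)$ is
uniform on $V$.
\end{lemma}

\begin{proof}
It suffices to show that $\langle H_Q(g),\chi\rangle$ is uniform for $\chi$
in a set spanning $X(M)\otimes\bQ$. If $\chi$ is a character of $G$, this
function is $-\ord\chi(g)$. Next let $Q'\supset Q$ be a parabolic subgroup,
$\mathfrak n$ the Lie algebra of its unipotent radical, and $\chi$ the
determinant of $M$ on $\mathfrak n$. Let $e$ be a generator over $A$ of the
line $\bigwedge^{\dim\mathfrak n}\mathfrak n$ in
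$\bigwedge^{\dim\mathfrak n}\g$. Then
\[
\Ad(g^{-1})e=\chi(m)^{-1}\Ad(\kappa^{-1})e,
\]
and $\Ad(\kappa^{-1})e$ is a primitive integral vector. So
$\langle H_Q(g),\chi\rangle$ is the least valuation of a coordinate of
$\Ad(g^{-1})e$, and these coordinates are regular functions on $V$. As $Q'$
runs over the maximal parabolic subgroups containing $Q$, we obtain nonzero
multiples of the relative fundamental weights. Together with the characters
of $G$, they span $X(M)\otimes\bQ$.
\end{proof}

\section{The Langlands-Shelstad Transfer Factor}

\subsection{The definition}\label{Delta}
We use the description of the transfer factor by the Kostant section, due
to Kottwitz \cite{Ko}, which is also the one used in \cite[\S8]{CHL}. The
discriminant term is omitted here, and included in the orbital integral.

Let $(a,\gamma)\in V_M(F)$, and let $T$ be the centralizer of
$\epsilon(a_M)$ in $M$. Choose a finite Galois extension $E/F$ containing
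the unramified extension of degree $r$, and elements $y\in\tx(E)$ and
$g_0,g_1\in M(E)$ such that
\begin{equation}\label{diag}
y\mapsto a\in\cx_{M'},\qquad \Ad(g_0)y=\epsilon(a_M),\qquad
\Ad(g_1)y=\gamma.
\end{equation}
Conjugation by $g_0$ identifies $T_0$ with $T$ over $E$, and hence $X_*$
with the cocharacter lattice of $T$. The resulting action of $\Gal(E/F)$ on
$X_*$ is through $\Omega_{M'}\rtimes\langle\theta_{M'}\rangle$. It fixes
$s$, so $s$ defines a character of $\hat H^{-1}(\Gal(E/F),X_*)$. Put
$g=g_1g_0^{-1}$. Then $t_\sigma=g^{-1}\sigma(g)$ is a cocycle with values
in $T(E)=X_*\otimes E^\times$. The transfer factor $\Delta(a,\gamma)$ is the
value of $s$ on the element corresponding to this cocycle under the
Tate-Nakayama isomorphism. It does not depend on the choices. Some authors
use $\Delta^{-1}$, which makes no difference to what follows.

\begin{lemma}\label{factor}
The function $\Delta$ is uniform on $V_M$.
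\end{lemma}

\begin{proof}
At the generic point of $V_M$, the equations \eqref{diag} have a solution
in a finite extension of the function field, which is separable. So they
have a solution on a finite \'etale covering $Z$ of
$V^\circ\times_A\tilde A$, for some nonempty open $V^\circ\subset V_M$. Let
$d$ be the degree of $Z$ over $V^\circ$, take $n=d!$, and assume $p>n$.

Let $x=(a,\gamma)\in V^\circ(R)$. By Lemma~\ref{cover}, $x$ lifts to a point
of $Z(S)$ compatible with $\tilde A\to W_r\subset S$. This gives a solution
$y,g_0,g_1$ of \eqref{diag} over $S$. The split torus
$T=g_0T_0g_0^{-1}\subset M_S$ is closed and flat over $S$, and over the
fraction field of $S$ it is the centralizer of $\epsilon(a_M)$. Since
$\epsilon(a_M)$ and $\gamma$ lie in $\m(R)$, it follows that $T$ is stable
under $\Gamma$, and that $t_\sigma=g^{-1}\sigma(g)$, with $g=g_1g_0^{-1}$,
lies in $T(S)$ for $\sigma\in\Gamma$. We obtain an action of $\Gamma$ on
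$X_*$ and a class $t\in H^1(\Gamma,X_*\otimes S^\times)$, neither of which
involves $F$. Base change along the $\Gamma$-equivariant map
$S\to E=S\otimes_RF$ gives the action and the class that define
$\Delta(x_F)$. Now apply Lemma~\ref{TN}.
\end{proof}

\subsection{Weighted orbital integrals}
For $a\in B(F)$ put
\begin{equation}\label{J}
J^G_{M,M'}(a)=|\dx_G(a)|^{1/2}\sum_\gamma\Delta(a,\gamma)
\int_{T_\gamma(F)\backslash G(F)}
\11_{\g(\cO)}(\Ad(g^{-1})\gamma)\,v_M(g)\,\frac{dg}{dt}.
\end{equation}
The sum is over the $M(F)$-conjugacy classes in the fiber $V_{M,a}(F)$, and
$T_\gamma$ is the centralizer of $\gamma$. The measure $dg$ gives $K$ volume
$1$. The measure $dt$ is attached to the form $\bigwedge_i dt_i/t_i$, where
the $t_i$ are a basis of the characters of $T_\gamma$ over a splitting
field. Any other compatible choice of $dt$ multiplies all terms of the
fundamental lemma at $a$ by the same nonzero number.

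As is well known, the integrals converge absolutely and $J^G_{M,M'}$ is
locally constant on $B(F)$. Indeed, near a given $a$ the representatives
$\gamma$ can be made to vary continuously in fixed Cartan subalgebras. Then
$\Delta$ is locally constant, and the integrands are locally constant with
support in a fixed compact subset of $T_\gamma(F)\backslash G(F)$.

\begin{lemma}\label{Junif}
The function $J^G_{M,M'}$ is uniform on $B$.
\end{lemma}

\begin{proof}
Let $dm$, $d\nu^-$, $d\nu$ be the Haar measures given by invariant gauge
forms over $A$ on $M$, $U^-$, $U$. The big cell $M(F)U^-(F)U(F)$ has
complement of measure zero in $G(F)$, and on it
$dg=c\,dm\,d\nu^-d\nu$ with $c=q^{\dim G}/|G(k)|$. On the $M(F)$-orbit of
$\gamma$ we have $|\omega_M|=|\dx_M(a)|^{1/2}\,dm/dt$; this is the Jacobian
computation in the Weyl integration formula. Hence
\[
J^G_{M,M'}(a)=c\,\Bigl|\frac{\dx_G(a)}{\dx_M(a)}\Bigr|^{1/2}
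\int_{V_a(F)}\Delta(a,\gamma)\,\11_{\g(\cO)}(\Ad(g^{-1})\gamma)\,v_M(g)\,
|\omega_M|\,d\nu^-d\nu,
\]
where $V=V_M\times_AU^-\times_AU$ and $g=\nu^-\nu$. The factor in front of
the integral is uniform on $B$. The characteristic function depends only on
the valuations of the coordinates of $\Ad(g^{-1})\gamma$, so it is uniform
on $V$. The other two factors of the integrand are uniform by Lemmas
\ref{factor} and \ref{weight}. Apply Theorem~\ref{push}.
\end{proof}

\section{The statement of the Fundamental Lemma}

\subsection{}\label{statement}
We recall the Lie algebra form of Arthur's conjecture
\cite[Conj.~5.1]{A2}, as stated in \cite[\S9]{CHL}. Assume that $M'$ is
elliptic for $M$. Arthur attaches to $G,M,M'$ a set $\cE_{M'}(G)$ of
endoscopic data $G'$ for $G$, and rational numbers $\iota_{M'}(G,G')$, of
which finitely many are nonzero. They are defined in the dual group, in
terms of $\theta_{M'}$ and the coset $sZ(\hat M)^\theta$, and do not depend
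on $F$. Each $G'$ is unramified and has $M'$ as a Levi subgroup. Its roots
are among those of $G$, and Frobenius acts on its root datum by
$\theta_{M'}$. Define stable integrals by induction on $\dim G$:
\[
SJ^G_M=J^G_{M,M}-\sum_{G'\in\cE_M(G),\ G'\ne G}\iota_M(G,G')\,SJ^{G'}_M .
\]
The \emph{weighted fundamental lemma} over $F$ is the identity
\begin{equation}\label{FL}
J^G_{M,M'}(a)=\sum_{G'\in\cE_{M'}(G)}\iota_{M'}(G,G')\,SJ^{G'}_{M'}(a)
\qquad\text{for all } a\in B(F).
\end{equation}
When $M=G$ and $M'=H$, it reads $J^G_{G,H}=J^H_{H,H}$. This is the
\emph{ordinary fundamental lemma}, for which we also allow $H$ to be
nonelliptic.

Only finitely many identities arise from a given $(D,\theta)$. Indeed $M$,
the roots of $M'$, and $\theta_{M'}$ range over finite sets. When they are
fixed, $\Delta$ depends only on the connected component of $s$ in
$Z(\hat M')^{\theta_{M'}}$, since $s$ is evaluated on a finite group. If
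$M'$ is elliptic, this component also determines $sZ(\hat M)^\theta$.

\subsection{The main theorem}

\begin{thm}\label{main}
Given $(D,\theta)$, there is an integer $N$ with the following property.
Let $F$ and $F'$ be nonarchimedean local fields with isomorphic residue
fields of characteristic $p>N$. Then, for all $M$ and $M'$ as in
\S\ref{statement}, the ordinary or weighted fundamental lemma holds over
$F$ if and only if it holds over $F'$.
\end{thm}

\begin{proof}
As there are finitely many identities, we may fix $M$ and $M'$. Unwinding
the induction, we can write the difference of the two sides of \eqref{FL}
as a finite sum
\[
\varphi=J^G_{M,M'}-\sum_ic_i\,J^{G_i}_{M',M'},
\]
in which the rational numbers $c_i$ and the root data of the $G_i$ do not
depend on $F$. Each $G_i$ is defined over $A$ by twisting with
$\theta_{M'}$, and its regular locus in $\cx_{M'}$ contains $B$. By
Lemma~\ref{Junif}, applied to $G$ and to the $G_i$, the function $\varphi$
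is uniform on $B$. Each $\varphi_F$ is locally constant. Let $h_1$ be given
by Corollary~\ref{transfer}. By Lemma~\ref{adm}, if $p$ is large, the common
residue field of $F$ and $F'$ has an admissible $\lambda$ for which
$\lambda(h_1)$ is a unit. Hence $\varphi_F=0$ if and only if
$\varphi_{F'}=0$.
\end{proof}

Taking $F'=k((t))$, where $k$ is the residue field of $F$, we obtain the two
theorems of \cite[\S9.3]{CHL}.

\begin{thm}[Transfer principle]\label{mt}
Assume that the fundamental lemma, respectively the weighted fundamental
lemma, holds for $(D,\theta)$ and its endoscopic data over the local fields
of large positive characteristic. Then it holds for the same data over
every local field of characteristic zero whose residual characteristic is
large enough.
\end{thm}

The bound on $p$ depends only on $(D,\theta)$, and not on the ramification
of $F$. We have not computed it. In \cite{CHL} the hypothesis is imposed
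for all generators of $\langle\theta\rangle$; here $\theta$ alone is
needed.

\section{Additive characters and the relative fundamental lemma}

\subsection{}
The method also covers the Jacquet-Ye identity, in the form considered in
\cite[\S10.3]{CHL}. As in \cite{CL2}, the additive character must be
allowed to vary. Let $U$ now be the upper triangular unipotent subgroup of
$GL_m$, and $\ell(x)=\sum_ix_{i,i+1}$. Let $F_2/F$ be the unramified
quadratic extension, with integers $\cO_2$ and conjugation
$x\mapsto\bar x$. For an invertible diagonal matrix $a$ over $F$ and a
locally constant function $\psi$ on $F$, put
\begin{align*}
\Phi(a,\psi)={}&\int_{U(F)^2}\11_{M_m(\cO)}({}^tx_1ax_2)\,
\psi(\ell(x_1)+\ell(x_2))\,dx_1\,dx_2\\
&-\eta(a)\int_{U(F_2)}\11_{M_m(\cO_2)}({}^t\bar xax)\,
\psi(\ell(x)+\ell(\bar x))\,dx .
\end{align*}
Here $\eta(a)=\prod_{i<m}(-1)^{\ord(a_1\cdots a_i)}$, and the integral
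points have volume $1$. The Jacquet-Ye identity over $F$ says that
$\Phi(a,\psi)=0$ for all $a$ and all additive characters $\psi$ of
conductor $\cO$.

\begin{thm}\label{jy}
Fix $m$. For local fields of large residual characteristic, the validity of
the Jacquet-Ye identity depends only on the residue field.
\end{thm}

\begin{proof}
Take $r=2$ in \S\ref{base}, so that $F_2=\tilde A\otimes_AF$. Fix a
nontrivial additive character $\psi_0$ of each finite field $k$. Define
$e_F(x)$ to be $1$, $\psi_0(\ac x)$ or $0$ according as $\ord x$ is at least
$0$, equal to $-1$, or less than $-1$. Put
$\varphi_F(a,b)=\Phi(a,e_F(\cdot-b))$ for $b\in F$. The entries of $x_1$ and
$x_2$ are minors of ${}^tx_1ax_2$ divided by products $a_1\cdots a_i$, and
likewise for $x$. So for $a$ in a compact set the integrands have support in
a fixed compact set. Thus $\varphi_F$ is locally constant, and has compact
support in $b$ for each $a$. By Theorem~\ref{push}, $\varphi$ is uniform on
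$\mathbb G_m^m\times\bA^1$.

If a character $\psi$ agrees with $e_F$ on $\pi^{-1}\cO$, then
\[
\Phi(a,\psi)=\sum_{b\in F/\pi^{-1}\cO}\psi(b)\,\varphi_F(a,b).
\]
These $\psi$ form a coset of the dual group of $F/\pi^{-1}\cO$. By Fourier
inversion, $\Phi(\cdot,\psi)$ vanishes for all of them if and only if
$\varphi_F=0$. Every character of conductor $\cO$ is of this kind for a
suitable uniformizer $\pi$. We conclude by Corollary~\ref{transfer} and
Lemma~\ref{adm}.
\end{proof}

\end{document}
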